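\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks[2]

\newcommand{\go}{G^0}
\def\supp{\operatorname{supp}}
\def\tr{\operatorname{tr}}
\def\Ind{\operatorname{Ind}}
\def\Iso{\operatorname{Iso}}
\def\H{\mathcal{H}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Bounded trace with arbitrary isotropy]
{Bounded trace for groupoid $C^*$-algebras with arbitrary isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a second countable, locally compact, Hausdorff groupoid with a Haar system. With no hypothesis on the isotropy, we show that $C^*(G)$ has bounded trace if and only if $G$ is integrable modulo isotropy and its isotropy groups are uniformly liminal. An analogous result holds for $C^*_r(G)$. We then find a formula for upper multiplicities, and determine when $C^*(G)$ is a Fell algebra and when it has continuous trace. In particular, continuous trace always forces the isotropy groups to vary continuously.
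\end{abstract}

\maketitle

\section{Introduction}

The trace properties of a groupoid $C^*$-algebra reflect how often an orbit can return to a compact set. For a free action of a group, continuous trace corresponds to properness, by a theorem of Green \cite{green}, and bounded trace corresponds to integrability, by a theorem of an Huef \cite{aH02}. These results were extended to principal groupoids by Muhly and Williams \cite{MW90} and by Clark and an Huef \cite[Theorem~4.4]{CaH}, respectively.

Less is known when there is isotropy. Liminality of $C^*(G)$ is understood in general \cite{C2,vW}, but the finer properties have been characterized only under restrictions. Muhly, Renault and Williams treated continuous trace for abelian isotropy \cite{MRW96}. Clark and an Huef treated bounded trace and Fell's condition when the isotropy is abelian and also varies continuously \cite[Theorems~6.4 and~6.5]{CaH2}; theirs is the result closest to ours. For transformation groups, Williams characterized continuous trace assuming that the stabilizers vary continuously \cite{W81}, and Echterhoff showed that this assumption is necessary in important cases, among them actions of compact groups \cite{E}. Multiplicities have been studied for non-free actions in \cite{aH02,AD,AaH1}, for compact and locally proper actions in \cite{AaH2}, and for principal groupoids in \cite{HaH}.

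Here we remove all restrictions on the isotropy: it need not be abelian, amenable or continuous. We define integrability modulo isotropy (Definition~\ref{defn-int}), a dynamical condition which for principal groupoids is the integrability of \cite{CaH}. We prove that $C^*(G)$ has bounded trace if and only if $G$ is integrable modulo isotropy and its isotropy groups are uniformly liminal, and we obtain the same result for $C_r^*(G)$ using only tempered representations (Theorem~\ref{thm-main}). For abelian isotropy the second condition is automatic. In general some such condition is unavoidable, since $G$ may be a group, and we do not attempt to classify the groups whose $C^*$-algebras have bounded trace. We go on to compute upper multiplicities (Corollary~\ref{cor-mult}) and to decide when $C^*(G)$ is a Fell algebra (Theorem~\ref{thm-Fell}) or has continuous trace (Theorem~\ref{thm-ct}). The last theorem includes the necessity of continuous isotropy, which we have not found in this generality even for transformation groups.

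The main tool is an approximate factorization of induced representations which is uniform over all isotropy groups (Lemma~\ref{lem-factor}). It leads to an exact description of limits of induced representations (Theorem~\ref{thm-limit}). That description combines the idea of $k$-times convergence from \cite{AD,CaH} with Fell's limits of subgroup representations \cite{Fell}; for compact transformation groups a version of it for traces is in \cite[\S3]{AaH2}.

\section{Preliminaries}

A $C^*$-algebra $A$ has \emph{bounded trace} if the positive elements $a$ with $\sup_{\pi\in\hat A}\tr\pi(a)<\infty$ span a dense subspace. This property passes to quotients. Call a bounded family of Hilbert-space operators \emph{uniformly compact} if for each $\epsilon>0$ there is $k$ such that every member is within $\epsilon$ of an operator of rank at most $k$. By polar decomposition and the spectral theorem, $\{T_i\}$ is uniformly compact if and only if $\{T_i^*T_i\}$ is. The following is a form of the equivalence of bounded trace and uniform liminality in \cite[Theorem~2.6]{ASS}.

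\begin{lemma}\label{lem-bt}
Let $\mathcal F$ be a family of irreducible representations of $A$ whose kernels have zero intersection. Then $A$ has bounded trace if and only if $\{\pi(a):\pi\in\mathcal F\}$ is uniformly compact for all $a$ in a dense subset of $A$, and in that case it is so for all $a\in A$.
\end{lemma}

\begin{proof}
The $a$ for which the family is uniformly compact form a closed subspace $J$. A positive operator of trace at most $C$ has at most $C/\epsilon$ eigenvalues above $\epsilon$, so bounded trace implies $J=A$. Conversely, let $J=A$, $a\geq0$ and $\epsilon>0$. There is $k$ such that $\pi((a-\epsilon)_+)$ has rank at most $k$, and hence trace at most $k\|a\|$, for all $\pi\in\mathcal F$. Since $\mathcal F$ is dense in $\hat A$ and the trace is lower semicontinuous \cite[3.5.9]{Dix}, this bound holds on $\hat A$. Now let $\epsilon\to0$.
\end{proof}

From now on $G$ is a second countable, locally compact, Hausdorff groupoid with a Haar system. We write $\go$ for the unit space, $G_x=s^{-1}(x)$, $[x]=r(G_x)$, and $G(x)$ for the isotropy group at $x$. We use the right-invariant measures $\lambda_x$ on $G_x$, so that
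\[
f*g(\gamma)=\int f(\gamma\alpha^{-1})g(\alpha)\,d\lambda_{s(\gamma)}(\alpha),\qquad f^*(\gamma)=\overline{f(\gamma^{-1})}.
\]
For $K\subseteq G$ put $K\cdot y=r(K\cap G_y)$. Units $y,y'$ are \emph{joined by $K$} if $y'\in (K\cup K^{-1})\cdot y$.

Let $\Sigma^0$ be the space of closed subgroups of $G$ with the Fell topology, and let $p(H)$ be the unit of $H$. Then $\Sigma^0$ is locally compact and metrizable, $p$ is continuous and proper, and the group bundle $\Sigma=\{(H,h):h\in H\}$ has a left Haar system $\{\beta^H\}$; see \cite[\S1]{Ren91} and \cite[\S1]{MRW96}. The modular function $\Delta_H(h)$ is jointly continuous on $\Sigma$, because $\int F(h'h^{-1})\,d\beta^H(h')=\Delta_H(h)\int F\,d\beta^H$. Put $\nu^H=\Delta_H^{-1/2}\beta^H$. For compact $C\subseteq G$, both $\beta^H(C)$ and $\nu^H(C)$ are bounded independently of $H$. For a unitary representation $\sigma$ of $H$ and $f\in C_c(G)$ define
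\[
\sigma[f]=\int_H f(h)\sigma(h)\,d\nu^H(h).
\]
If $\supp f\subseteq C$, then
\begin{equation}\label{eq-bound}
\|\sigma[f]\|\leq\|f\|_\infty\sup_{H'}\nu^{H'}(C).
\end{equation}

We need a concrete model of induced representations. Let $H$ be a closed subgroup of $G(x)$ and let $\sigma$ be a unitary representation of $H$ on $V$. For $\phi\in C_c(G_x)$ and $v\in V$ put
\[
Q\phi(\gamma)=\int_H\phi(\gamma h)\,d\beta^H(h),\qquad
T_\phi v(\gamma)=\int_H\phi(\gamma h)\sigma(h)v\,d\nu^H(h).
\]
Every $\eta$ in the span $\H_0$ of the functions $T_\phi v$ satisfies $\eta(\gamma h)=\Delta_H(h)^{1/2}\sigma(h)^{-1}\eta(\gamma)$. Fix a Bruhat function $c\geq0$ for the proper action of $H$ on $G_x$, so that $Qc=1$. Let $\H(\sigma)$ be the completion of $\H_0$ for
\[
(\eta\mid\zeta)=\int c(\gamma)(\eta(\gamma)\mid\zeta(\gamma))\,d\lambda_x(\gamma).
\]
A bounded continuous function $u$ on $G_x/H$ acts on $\H(\sigma)$ as a multiplication operator $M_u$. Writing out the integrals over $H$ and substituting $\gamma h^{-1}$ for $\gamma$ gives, for $\eta,\zeta\in\H_0$,
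\begin{equation}\label{eq-basic}
(M_{Q\phi}\eta\mid\zeta)=\int\phi(\gamma)(\eta(\gamma)\mid\zeta(\gamma))\,d\lambda_x(\gamma),\qquad
T_\phi^*\eta=\int\overline{\phi(\gamma)}\eta(\gamma)\,d\lambda_x(\gamma).
\end{equation}
Define
\[
\Ind_H^G\sigma(f)\eta(\gamma)=\int f(\gamma\alpha^{-1})\eta(\alpha)\,d\lambda_x(\alpha).
\]
For $a,b\in C_c(G)$, restricted to $G_x$, we obtain $T_b^*T_a=\sigma[b^**a]$ and $\Ind_H^G\sigma(f)T_a=T_{f*a}$. Thus $a\otimes v\mapsto T_av$ identifies $\Ind_H^G\sigma$ with the usual induced representation of $C^*(G)$, as in \cite{IW}. When $H=G(x)$ we write just $\Ind\sigma$.

Let $H=G(x)$ and $\delta\in G_x$. Define the representation $\sigma^\delta$ of $G(r(\delta))$ by $\sigma^\delta(\delta h\delta^{-1})=\sigma(h)$. A positive multiple $U_\delta$ of the map $\eta\mapsto\eta(\,\cdot\,\delta^{-1})$ is a unitary from $\H(\sigma^\delta)$ onto $\H(\sigma)$ intertwining $\Ind\sigma^\delta$ and $\Ind\sigma$. Put $T_{a,\delta}=U_\delta T_a:V\to\H(\sigma)$. Then
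\begin{equation}\label{eq-T}
T_{b,\delta}^*T_{a,\delta}=\sigma^\delta[b^**a],\qquad \Ind\sigma(f)T_{a,\delta}=T_{f*a,\delta}.
\end{equation}
By \eqref{eq-bound}, $\|T_{a,\delta}\|$ has a bound depending only on $a$. Since $T_{a,\delta}v$ is supported in $(\supp a)\delta G(x)$,
\begin{equation}\label{eq-orth}
T_{b,\delta'}^*T_{a,\delta}=0\quad\text{unless $r(\delta)$ and $r(\delta')$ are joined by $(\supp b)^{-1}\supp a$.}
\end{equation}

We use the following standard facts; see \cite{IW}, \cite{MRW87} and \cite[Chapter~5]{toolkit}.
\begin{enumerate}
\item[(I1)] Induction preserves direct sums and weak containment, and can be done in stages. If $\sigma\in G(x)^\wedge$, then $\Ind\sigma$ is irreducible.
\item[(I2)] Suppose that all orbits are closed. Then every irreducible representation of $C^*(G)$ is equivalent to some $\Ind\sigma$ with $\sigma\in G(x)^\wedge$, and representations induced from different orbits are disjoint. Induction from $G(x)$ preserves spaces of intertwiners, since it comes from the Morita equivalence of $C^*(G(x))$ with the quotient $C^*(G|_{[x]})$.
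\end{enumerate}
A representation of a group is \emph{tempered} if it is weakly contained in the left regular representation $\Lambda$. By (I1), the $\Ind\sigma$ with $\sigma$ tempered and irreducible are irreducible representations of $C_r^*(G)$ whose kernels have zero intersection.

\section{Integrability modulo isotropy and branches in the orbit space}

In \cite{CaH}, $G$ is called \emph{integrable} if $\sup_{x\in\go}\lambda_x(r^{-1}(N))<\infty$ for every compact $N\subseteq\go$. This forces the isotropy groups to be compact. To allow larger isotropy we count the returns of an orbit to $N$ instead of measuring them.

\begin{defn}\label{defn-int}
A set $N\subseteq\go$ is \emph{$k$-wandering} if there is a compact $K\subseteq G$ such that, among any $k+1$ points of $N$ lying in one orbit, some two are joined by $K$. (Repetitions are allowed.) We say \emph{wandering} for $1$-wandering. The groupoid $G$ is \emph{integrable modulo isotropy} if every compact subset of $\go$ is $k$-wandering for some $k$.
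\end{defn}

The case $k=1$ is the wandering condition of \cite{W81,MRW96}. Let $N$ be compact and $k$-wandering, and take $K$ symmetric with $N\subseteq K$. If $[x]$ meets $N$, then a maximal family of points of $N\cap[x]$, no two joined by $K$, has at most $k$ members. So
\begin{equation}\label{eq-cover}
N\cap[x]\subseteq K\cdot y_1\cup\dots\cup K\cdot y_k\quad\text{for some }y_1,\dots,y_k\in N\cap[x].
\end{equation}

\begin{lemma}\label{lem-compare}
\textup{(1)} If $G$ is integrable, then it is integrable modulo isotropy. The converse holds if $G$ is principal.

\textup{(2)} If $G$ is integrable modulo isotropy, then its orbits are closed.
\end{lemma}

\begin{proof}
(1) Let $W$ be a compact neighborhood in $G$ of a compact set $N\subseteq\go$. Then $t=\inf_{y\in N}\lambda_y(W)>0$. Suppose that $\delta_1,\dots,\delta_m\in G_x$ have ranges in $N$, no two joined by $W^{-1}W$. The sets $W\delta_i$ are disjoint, so $mt\leq\lambda_x(r^{-1}(r(W)))$, and integrability bounds $m$. If $G$ is principal, then \eqref{eq-cover} gives $r^{-1}(N)\cap G_x\subseteq\bigcup_iK\delta_i$, where $\delta_i\in G_x$ has range $y_i$. Hence $\lambda_x(r^{-1}(N))\leq k\sup_y\lambda_y(K)<\infty$.

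(2) Let $z_n\in[x]$ converge to $z$, and apply \eqref{eq-cover} to $N=\{z_n\}\cup\{z\}$. The sets $K\cdot y_i$ are compact subsets of $[x]$, so $z\in[x]$.
\end{proof}

Fix a free ultrafilter $\omega$ on $\N$. In the rest of the paper, limits of sequences of points or subgroups are taken along $\omega$, and ``for most $n$'' means for all $n$ in a member of $\omega$. Because $G$ has a Haar system, $s$ is open. So if $x_n\to s(\gamma)$, then there are $\gamma_n\in G_{x_n}$ with $\gamma_n\to\gamma$.

\begin{defn}
A \emph{lift} of a sequence $\{x_n\}$ in $\go$ is a sequence $\delta=\{\delta_n\}$, with $\delta_n\in G_{x_n}$, such that $r(\delta_n)$ converges. We say that $\delta$ \emph{ends} at the limit. Lifts $\delta,\delta'$ are \emph{equivalent} if there is a compact set which joins $r(\delta_n)$ and $r(\delta_n')$ for most $n$. The equivalence classes are the \emph{branches} of $\{x_n\}$.
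\end{defn}

Since $s$ is open, a lift ending in $[z]$ is equivalent to one ending at $z$. For principal $G$, having $k$ inequivalent lifts ending at $z$ is an ultrafilter version of the $k$-times convergence of \cite{AD,CaH}.

\begin{lemma}\label{lem-branches}
A compact set $N$ fails to be $k$-wandering if and only if some sequence has $k+1$ inequivalent lifts with ranges in $N$. A unit $z$ has no $k$-wandering neighborhood if and only if some sequence has $k+1$ inequivalent lifts ending at $z$.
\end{lemma}

\begin{proof}
Suppose that $k+1$ lifts have ranges in a $k$-wandering set for most $n$. There are only finitely many pairs, so one pair is joined by $K$ for most $n$, and is therefore equivalent. For the converses, let $K_n$ be increasing compact sets whose interiors cover $G$. Let $N_n=N$ in the first case, and let $\{N_n\}$ be a decreasing neighborhood base at $z$ in the second. Choose $k+1$ points of $N_n$ in one orbit $[x_n]$, no two joined by $K_n$. Arrows from $x_n$ to these points give the lifts.
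\end{proof}

\begin{lemma}\label{lem-cocompact}
Suppose that $G$ is integrable modulo isotropy, $x_n\to z$ and $G(x_n)\to H$. Then $H\subseteq G(z)$ and $G(z)/H$ is compact.
\end{lemma}

\begin{proof}
We have $p(H)=z$, so $H\subseteq G(z)$. Let $N$ be a compact neighborhood of $z$, and take $k$ and a symmetric $K$ as in Definition~\ref{defn-int}. If $G(z)/H$ is not compact, we can choose $g_0,\dots,g_k\in G(z)$ with $g_i\notin Kg_jH$ for $j<i$. Then $g_iHg_j^{-1}\cap K=\emptyset$ for all $i\neq j$. Choose $\gamma_n^i\in G_{x_n}$ with $\gamma_n^i\to g_i$. Their ranges lie in $N$ for most $n$. So there are $i\neq j$ and, for most $n$, arrows $\kappa_n\in K$ from $r(\gamma_n^j)$ to $r(\gamma_n^i)$. Let $\kappa=\lim\kappa_n\in K$. Since $(\gamma_n^i)^{-1}\kappa_n\gamma_n^j\in G(x_n)$, we get $g_i^{-1}\kappa g_j\in H$, a contradiction.
\end{proof}

\section{Integrability modulo isotropy and bounded trace}

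\begin{defn}\label{defn-ul}
The isotropy groups of $G$ are \emph{uniformly liminal} if, for every $f\in C_c(G)$, the family
\[
\{\sigma[f]:x\in\go,\ \sigma\in G(x)^\wedge\}
\]
is uniformly compact. They are \emph{uniformly liminal on tempered representations} if this holds with $\sigma$ restricted to be tempered.
\end{defn}

The choice of $\{\beta^H\}$ is irrelevant, since two choices differ by a positive continuous function on $\Sigma^0$ and $p$ is proper. If $x\mapsto G(x)$ is continuous, then $\Iso(G)=\bigcup_xG(x)$ has the Haar system $\{\beta^{G(x)}\}$, and the irreducible representations of $C^*(\Iso(G))$ are the maps $f\mapsto\sigma[f]$ with $\sigma\in G(x)^\wedge$. In that case, by Lemma~\ref{lem-bt}, uniform liminality says that $C^*(\Iso(G))$ has bounded trace.

We start with necessity. As in \cite{MW90,CaH}, separated pieces of an orbit will produce many large singular values. This requires one irreducible representation of $G(x)$ which is large on all the pieces at once. For $C^*(G)$ the trivial representation would do. The next lemma, a spectral-radius argument in the style of Kesten, provides a tempered substitute.

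\begin{lemma}\label{lem-positive}
Let $L$ be a locally compact group and let $\mu_1,\dots,\mu_k$ be nonzero positive measures with densities in $C_c(L)$. There is a tempered $\sigma\in\hat L$ with $\|\sigma(\mu_i)\|\geq\frac12\|\Lambda(\mu_i)\|$ for all $i$.
\end{lemma}

\begin{proof}
Put $\theta_i=\mu_i^**\mu_i$ and $\rho_i=\|\Lambda(\theta_i)\|$, and fix $0<t<1$. Since $\theta_i$ is a positive measure and $\Lambda(\theta_i)$ is a positive operator, there is a unit vector $\xi_i\in C_c(L)$, $\xi_i\geq0$, with $(\Lambda(\theta_i)\xi_i\mid\xi_i)\geq t\rho_i$. By Jensen's inequality, $(\Lambda(\theta_i)^m\xi_i\mid\xi_i)\geq(t\rho_i)^m$. The function $(\Lambda(\cdot)\xi_i\mid\xi_i)$ is at most $1$ and vanishes off a compact set $C_i$, so $\theta_i^{*m}(C_i)\geq(t\rho_i)^m$. Hence $\theta^{(m)}=\theta_1^{*m}*\dots*\theta_k^{*m}$ gives mass at least $\prod_i(t\rho_i)^m$ to $C=C_1\cdots C_k$.

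Choose a unit vector $\xi\geq0$ such that $(\Lambda(\cdot)\xi\mid\xi)\geq c>0$ on $C$. With the supremum taken over tempered irreducible $\sigma$,
\[
c\prod_i(t\rho_i)^m\leq\|\Lambda(\theta^{(m)})\|\leq\Big(\sup_\sigma\prod_i\|\sigma(\theta_i)\|\Big)^m.
\]
Take $m$th roots, let $m\to\infty$ and then let $t\to1$. We find a tempered irreducible $\sigma$ with $\prod_i\|\sigma(\theta_i)\|\geq\frac14\prod_i\rho_i$. Each factor $\|\sigma(\theta_i)\|$ is at most $\rho_i$, so each is at least $\rho_i/4$.
\end{proof}

\begin{prop}\label{prop-nec1}
If $C_r^*(G)$ has bounded trace, then $G$ is integrable modulo isotropy.
\end{prop}

\begin{proof}
Let $N\subseteq\go$ be compact. Choose $a\in C_c(G)$ with $a\geq0$ and $a>0$ on $N$, and put $g=a^**a*a$. Then $g\geq0$ and $g>0$ on $N$. Let $\Lambda_H$ be the regular representation of $H$. The functions
\[
H\mapsto(\Lambda_H[g]a|_H\mid a|_H)=\iint g(h)a(h^{-1}h')a(h')\,d\nu^H(h)\,d\beta^H(h')
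\]
and $H\mapsto\|a|_H\|_2^2$ are continuous and strictly positive on the compact set $p^{-1}(N)$. So there is $c>0$ with $\|\Lambda_H[g]\|\geq2c$ whenever $p(H)\in N$.

Let $K=(\supp a)^{-1}(\supp a\cup\supp(a*a))$. Suppose that $\delta_1,\dots,\delta_m\in G_x$ have ranges in $N$, no two joined by $K$. Transport the measures $g\,d\nu^{G(r(\delta_i))}$ to $G(x)$ by conjugation. Lemma~\ref{lem-positive} gives a tempered $\sigma\in G(x)^\wedge$, acting on $V$, with $\|\sigma^{\delta_i}[g]\|\geq c$ for all $i$. Put
\[
T=(T_{a,\delta_1},\dots,T_{a,\delta_m}):V^m\to\H(\sigma).
\]
By \eqref{eq-orth} the entries of $T$ have orthogonal ranges, so $\|T\|\leq C$ for a constant $C$ depending only on $a$. By \eqref{eq-T} and \eqref{eq-orth},
\[
T^*\Ind\sigma(a)T=\bigoplus_{i=1}^m\sigma^{\delta_i}[g].
\]
This operator has distance at least $c$ from the operators of rank less than $m$. So $\Ind\sigma(a)$ has distance at least $c/C^2$ from them. By Lemma~\ref{lem-bt}, $m$ is bounded independently of $x$. Thus $N$ is $k$-wandering for some $k$.
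\end{proof}

\begin{prop}\label{prop-nec2}
If $C^*(G)$ has bounded trace, then the isotropy groups are uniformly liminal. If $C_r^*(G)$ has bounded trace, then they are uniformly liminal on tempered representations.
\end{prop}

\begin{proof}
Let $J$ be the set of $f\in C_c(G)$ for which the relevant family $\{\sigma[f]\}$ is uniformly compact. We have $\sigma[b^**f*a]=T_b^*\Ind\sigma(f)T_a$, with $T_a$ and $T_b$ bounded uniformly in $\sigma$. So Lemma~\ref{lem-bt} shows that $J$ contains all products $b^**f*a$. By \eqref{eq-bound}, $J$ is closed under uniform limits with supports in a common compact set. The algebra $C_c(G)$ has left and right approximate identities for such limits \cite[Corollary~2.11]{MRW87}. Using one on each side gives $J=C_c(G)$.
\end{proof}

For sufficiency we factor $\Ind\sigma(f)$, up to a small error, through finitely many copies of the space of $\sigma$.

\begin{lemma}\label{lem-factor}
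Let $f\in C_c(G)$, let $K\subseteq G$ be compact and let $\epsilon>0$. There are $a_1,b_1,\dots,a_m,b_m\in C_c(G)$ with the following property. If $\sigma$ is a unitary representation of any $G(x)$, and $\delta_1,\dots,\delta_k\in G_x$ satisfy
\[
s(\supp f)\cap[x]\subseteq\bigcup_{i=1}^kK\cdot r(\delta_i),
\]
then there is a contraction $M$ on $\H(\sigma)$ such that
\[
\Big\|\Ind\sigma(f)-\sum_{i=1}^k\sum_{l=1}^mT_{a_l,\delta_i}T_{b_l,\delta_i}^*M\Big\|\leq k\epsilon.
\]
\end{lemma}

\begin{proof}
Let $W$ be a compact neighborhood of $s(K)$ in $G$. Then $\beta^H(W)$ is bounded away from $0$ for $p(H)\in s(K)$. Choose $e\in C_c(G)$, $e\geq0$, so large on $KW$ that
\begin{equation}\label{eq-e}
\int_{G(s(\kappa))}e(\kappa h)\,d\beta^{G(s(\kappa))}(h)\geq1\quad\text{for all }\kappa\in K.
\end{equation}
The function $F(\gamma,\alpha)=f(\gamma\alpha^{-1})e(\alpha)$ is continuous with compact support on the closed set $\{(\gamma,\alpha):s(\gamma)=s(\alpha)\}$. Extend it to an element of $C_c(G\times G)$. There is a compact $C\subseteq G$ such that $F$ is a uniform limit of finite sums $\sum_la_l(\gamma)\overline{b_l(\alpha)}$ with $a_l,b_l\in C_c(G)$ supported in $C$.

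Let $\rho$ be a unitary representation of any $G(y)$, and let $\eta,\zeta\in\H_0\subseteq\H(\rho)$. By \eqref{eq-basic},
\begin{align*}
(\Ind\rho(f)M_{Qe}\eta\mid\zeta)&=(M_{Qe}\eta\mid\Ind\rho(f^*)\zeta)
=\iint F(\gamma,\alpha)(\eta(\alpha)\mid\zeta(\gamma))\,d\lambda_y(\gamma)\,d\lambda_y(\alpha),\\
(T_aT_b^*\eta\mid\zeta)&=\iint a(\gamma)\overline{b(\alpha)}(\eta(\alpha)\mid\zeta(\gamma))\,d\lambda_y(\gamma)\,d\lambda_y(\alpha).
\end{align*}
Fix $\phi\in C_c(G)$ with $1_C\leq\phi\leq1$. We have $\|Q\phi\|_\infty\leq\beta^{G(y)}((\supp\phi)^{-1}\supp\phi)$. So \eqref{eq-basic} and the Cauchy--Schwarz inequality give
\[
\Big(\int_C\|\eta(\alpha)\|\,d\lambda_y(\alpha)\Big)^2\leq\lambda_y(C)\|Q\phi\|_\infty\|\eta\|^2\leq C_1\|\eta\|^2,
\]
with $C_1$ independent of $y$ and $\rho$. Choose the $a_l,b_l$ so that the sum is uniformly within $\epsilon/C_1$ of $F$. Then, for all $y$ and $\rho$,
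\begin{equation}\label{eq-local}
\Big\|\Ind\rho(f)M_{Qe}-\sum_lT_{a_l}T_{b_l}^*\Big\|\leq\epsilon.
\end{equation}

Now let $\sigma$ and the $\delta_i$ be given. Define $E_i(\gamma)=Qe(\gamma\delta_i^{-1})$ on $G_x$, where $Q$ is formed using $G(r(\delta_i))$. Conjugating \eqref{eq-local} for $\rho=\sigma^{\delta_i}$ by $U_{\delta_i}$ gives
\[
\Big\|\Ind\sigma(f)M_{E_i}-\sum_lT_{a_l,\delta_i}T_{b_l,\delta_i}^*\Big\|\leq\epsilon.
\]
If $\gamma\in G_x$ and $r(\gamma)\in s(\supp f)$, then $\gamma\delta_i^{-1}\in KG(r(\delta_i))$ for some $i$, so $E_i(\gamma)\geq1$ by \eqref{eq-e}. Put $u=1/\max(1,\sum_iE_i)$. Then $u\sum_iE_i=1$ at all such $\gamma$, and $\Ind\sigma(f)\eta$ depends only on the values of $\eta$ there. Hence $\Ind\sigma(f)=\sum_i\Ind\sigma(f)M_{E_i}M_u$, and we take $M=M_u$.
\end{proof}

\begin{prop}\label{prop-suff}
Let $G$ be integrable modulo isotropy. If the isotropy groups are uniformly liminal, then $C^*(G)$ has bounded trace. If they are uniformly liminal on tempered representations, then $C_r^*(G)$ has bounded trace.
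\end{prop}

\begin{proof}
Let $\sigma$ range over the irreducible, respectively the tempered irreducible, representations of the isotropy groups. The kernels of the $\Ind\sigma$ have zero intersection in the relevant algebra; for $C^*(G)$ this uses Lemma~\ref{lem-compare}(2) and (I2). By Lemma~\ref{lem-bt} it suffices to show that $\{\Ind\sigma(f)\}$ is uniformly compact for each $f\in C_c(G)$.

Take $K$ and $k$ as in \eqref{eq-cover} for $N=s(\supp f)$, and apply Lemma~\ref{lem-factor}. If $[x]$ misses $N$, then $\Ind\sigma(f)=0$. Otherwise $\Ind\sigma(f)$ is within $k\epsilon$ of a sum of $km$ operators $T_{a_l,\delta}T_{b_l,\delta}^*M$. By \eqref{eq-T} and the hypothesis, the $T_{a_l,\delta}$ form a uniformly compact family, and the $T_{b_l,\delta}^*M$ are uniformly bounded. So these sums form a uniformly compact family. Since $k$ does not depend on $\epsilon$, the result follows.
\end{proof}

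Since $C_r^*(G)$ is a quotient of $C^*(G)$, Propositions~\ref{prop-nec1}, \ref{prop-nec2} and~\ref{prop-suff} together give our main theorem.

\begin{thm}\label{thm-main}
Let $G$ be a second countable, locally compact, Hausdorff groupoid with a Haar system.
\begin{enumerate}
\item $C^*(G)$ has bounded trace if and only if $G$ is integrable modulo isotropy and its isotropy groups are uniformly liminal.
\item $C_r^*(G)$ has bounded trace if and only if $G$ is integrable modulo isotropy and its isotropy groups are uniformly liminal on tempered representations.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor-abelian}
Suppose that for each compact $N\subseteq\go$ the irreducible representations of the groups $G(x)$, $x\in N$, have bounded dimension. (This holds if the isotropy is abelian.) Then $C^*(G)$ has bounded trace if and only if $G$ is integrable modulo isotropy.
\end{cor}

\begin{proof}
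We have $\sigma[f]=0$ unless $x\in r(\supp f)$, so the operators $\sigma[f]$ have bounded rank.
\end{proof}

For principal $G$ this is \cite[Theorem~4.4]{CaH}, by Lemma~\ref{lem-compare}. When the isotropy is abelian and continuous, the quotient map onto the principal groupoid $G/\Iso(G)$ is open. Then $G$ is integrable modulo isotropy exactly when the quotient is integrable, and we recover \cite[Theorem~6.4]{CaH2}.

\begin{example}
It is not enough that each $C^*(G(x))$ have bounded trace. Let $G$ be the \'etale group bundle over $\N\cup\{\infty\}$ with $G(n)$ the symmetric group $S_n$, with $G(\infty)$ trivial, and with all non-units isolated. The orbits are points and the isotropy groups are finite. But $C^*(G)$ is unital and has irreducible representations of unbounded dimension, so it does not have bounded trace.
\end{example}

\begin{remark}
For principal groupoids, a twist does not affect the criterion for bounded trace \cite{CaH2}. With isotropy it does. Let $\Z\times\R$ act on the circle $X$, with $\Z$ acting by an irrational rotation and $\R$ acting trivially, and twist by the cocycle $((n,t),(n',t'))\mapsto e^{int'}$. The twisted algebra is $C_0(X\times\R)\rtimes\Z$, where $\Z$ rotates $X$ and translates $\R$. This action is free and proper, so the algebra has continuous trace, although the orbits in $X$ are not closed.
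\end{remark}

\section{Multiplicities, Fell algebras and continuous trace}

Let $A$ be a separable $C^*$-algebra, and let $\pi\in\hat A$ have associated pure state $\varphi$. The upper multiplicity $M_U(\pi)$ of \cite{A} is at least $k$ if and only if there are irreducible representations $\pi_n$ and orthonormal vectors $\xi_n^1,\dots,\xi_n^k$ such that $(\pi_n(\cdot)\xi_n^i\mid\xi_n^i)$ converges weak$^*$ to $\varphi$ for each $i$ (see \cite[Lemma~5.2]{ASS}). The algebra $A$ is a Fell algebra if and only if $M_U\equiv1$ \cite[Theorem~4.6]{A}, and Fell algebras have bounded trace \cite[Theorem~2.6]{ASS}. It has continuous trace if and only if it is a Fell algebra with Hausdorff spectrum \cite[4.5.3 and 4.5.4]{Dix}.

A sequence $\{\pi_n\}$ of representations acts on the ultraproduct of the Hilbert spaces along $\omega$. Let $\pi_\omega$ be the nondegenerate part of this representation. For irreducible $\pi$, let $m(\pi,\rho)\in\{0,1,\dots,\infty\}$ be the multiplicity of $\pi$ as a subrepresentation of $\rho$.

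\begin{lemma}\label{lem-ultra}
With $\{\pi_n\}$ ranging over all sequences of irreducible representations of $A$,
\begin{enumerate}
\item $M_U(\pi)=\sup m(\pi,\pi_\omega)$;
\item $A$ has continuous trace if and only if every $\pi_\omega$ is irreducible or zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $m(\pi,\pi_\omega)\geq k$ exactly when the ultraproduct contains $k$ orthonormal vectors, each with vector state $\varphi$. By the Gram--Schmidt process, such vectors are represented by orthonormal $k$-tuples for most $n$. Since $A$ is separable, we can pass to a subsequence along which the vector states converge in the ordinary sense. The reverse inequality is immediate.

(2) If $A$ has continuous trace, then $\pi_\omega(A)$ consists of compact operators by Lemma~\ref{lem-bt}. So $\pi_\omega$ is a direct sum of irreducible representations, each of which is a limit of $\{\pi_n\}$ along $\omega$. As $\hat A$ is Hausdorff and $M_U\equiv1$, there is at most one summand. Conversely, the condition gives $M_U\equiv1$, so $A$ is a Fell algebra and hence liminal. If $\pi$ is a limit of $\{\pi_n\}$, then $\|\pi(a)\|\leq\|\pi_\omega(a)\|$ for all $a$. Thus $\pi_\omega$ is irreducible, and $\pi\simeq\pi_\omega$ by liminality. So limits of sequences are unique, and the second countable space $\hat A$ is Hausdorff.
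\end{proof}

We also need limits of representations of subgroups. Let $H_n\to H$ in $\Sigma^0$, and let $\sigma_n$ be a unitary representation of $H_n$ on $V_n$. Each $\sigma_n$ gives a $*$-representation $F\mapsto\int F(H_n,h)\sigma_n(h)\,d\nu^{H_n}(h)$ of $C_c(\Sigma)$. In the ultraproduct, the image of $F$ has norm at most $\int|F(H,h)|\,d\nu^H(h)$. So the ultraproduct factors through a bounded $*$-representation of $L^1(H)$, by way of $F\mapsto\Delta_H^{-1/2}F(H,\cdot)$. Hence there is a unitary representation $\sigma_\omega$ of $H$, on a closed and possibly zero subspace of $\prod_\omega V_n$, such that
\begin{equation}\label{eq-sigma}
(\sigma_n[f])_n=\sigma_\omega[f]\oplus0\quad\text{for all }f\in C_c(G).
\end{equation}
If every $\sigma_n$ is a character, then $\sigma_\omega$ is a character or zero. If every $\sigma_n$ is the trivial character $1$, then so is $\sigma_\omega$.

Let $\sigma_n$ be a representation of $G(x_n)$ and let $\delta$ be a lift of $\{x_n\}$. Since $p$ is proper, $H_\delta=\lim G(r(\delta_n))$ exists. Let $\sigma_\delta$ be the representation of $H_\delta$ obtained as above from $\{\sigma_n^{\delta_n}\}$.

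\begin{thm}\label{thm-limit}
Let $G$ be integrable modulo isotropy, let $\sigma_n$ be a unitary representation of $G(x_n)$, and put $\pi_n=\Ind\sigma_n$. If $B$ contains exactly one lift from each branch of $\{x_n\}$, then
\[
\pi_\omega\simeq\bigoplus_{\delta\in B}\Ind_{H_\delta}^G\sigma_\delta.
\]
\end{thm}

\begin{proof}
For $\delta\in B$ and $a\in C_c(G)$, the bounded sequence $\{T_{a,\delta_n}\}$ defines an operator $S_{a,\delta}:\prod_\omega V_n\to\prod_\omega\H(\sigma_n)$. By \eqref{eq-T} and \eqref{eq-sigma},
\[
S_{b,\delta}^*S_{a,\delta}=\sigma_\delta[b^**a]\oplus0,\qquad(\pi_n(f))_nS_{a,\delta}=S_{f*a,\delta}.
\]
So $S_{a,\delta}$ vanishes on the orthogonal complement of the space of $\sigma_\delta$, and $T_av\mapsto S_{a,\delta}v$ extends to an isometry $W_\delta$ on $\H(\sigma_\delta)$. This isometry intertwines $\Ind_{H_\delta}^G\sigma_\delta$ with a subrepresentation of $\pi_\omega$, and its range contains the range of every $S_{a,\delta}$. By \eqref{eq-orth}, the ranges of the $W_\delta$ are mutually orthogonal. It remains to show that their closed span contains the range of $\pi_\omega(f)$ for each $f\in C_c(G)$.

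Let $N=s(\supp f)$. We may assume that $[x_n]$ meets $N$ for most $n$, since otherwise $\pi_\omega(f)=0$. Choose $y_n^1,\dots,y_n^k\in N\cap[x_n]$ as in \eqref{eq-cover}. Each $\{y_n^i\}_n$ is, for most $n$, the sequence of ranges of a lift, and this lift is equivalent to some $\delta^i\in B$. So after enlarging $K$ we have
\[
N\cap[x_n]\subseteq\bigcup_{i=1}^kK\cdot r(\delta_n^i)\quad\text{for most }n.
\]
By Lemma~\ref{lem-factor}, for each $\epsilon>0$ the operator $(\pi_n(f))_n$ is within $k\epsilon$ of an operator $\sum_{i,l}S_{a_l,\delta^i}S_{b_l,\delta^i}^*M$. The range of this operator lies in the span of the ranges of the $W_\delta$. Now let $\epsilon\to0$.
\end{proof}

\begin{cor}\label{cor-mult}
Let $G$ be integrable modulo isotropy, $z\in\go$ and $\tau\in G(z)^\wedge$. Then
\[
M_U(\Ind\tau)=\sup\sum_{i=1}^km\big(\tau,\Ind_{H_{\delta^i}}^{G(z)}\sigma_{\delta^i}\big),
\]
where the supremum is over all sequences $\{x_n\}$, all $\sigma_n\in G(x_n)^\wedge$, and all finite families $\delta^1,\dots,\delta^k$ of inequivalent lifts ending at $z$.
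\end{cor}

\begin{proof}
The orbits are closed, so (I2) applies. In Theorem~\ref{thm-limit}, choose $B$ so that every member ending in $[z]$ ends at $z$. By (I2) the other members contribute nothing to $m(\Ind\tau,\pi_\omega)$. By induction in stages and (I2), a member $\delta$ ending at $z$ contributes $m(\tau,\Ind_{H_\delta}^{G(z)}\sigma_\delta)$. Now apply Lemma~\ref{lem-ultra}(1).
\end{proof}

To extract dynamical information from this formula, we need to know that $\Ind_{H_\delta}^{G(z)}1$ contains the trivial representation. The isotropy need not be amenable, so we obtain this from unimodularity.

\begin{lemma}\label{lem-unimodular}
Let $L$ be a second countable, locally compact group. If $C_r^*(L)$ has bounded trace, then $L$ is unimodular.
\end{lemma}

\begin{proof}
Suppose not. Choose a real multiple $\theta$ of $\log\Delta_L$ which takes the value $3/2$, and $f\in C_c(L)$ with $f\geq0$, $\int f=1$ and $1<\theta<2$ on $\supp f$. We show that the spectral radius of $\Lambda(f)$ is both zero and positive.

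The representation $\Lambda$ is of type I. By the Duflo--Moore theorem \cite[Theorem~5]{DM}, for Plancherel-almost every $\pi\in\hat L$ there is a positive nonsingular self-adjoint operator $D$ with $\pi(g)D\pi(g)^*=\Delta_L(g)^{-1}D$ for all $g$. The spectral measure $E$ of a suitable multiple of $\log D$ then satisfies $\pi(g)E(Y)=E(Y+\theta(g))\pi(g)$ for Borel sets $Y\subseteq\R$. Put $P_j=E([j,j+1))$ for $j\in\Z$, and $T=\pi(f)$. Then $\|T\|\leq1$ and
\[
T=S_1+S_2,\quad\text{where }S_d=\sum_jP_{j+d}TP_j.
\]
Let $0<\epsilon<1/2$. By Lemma~\ref{lem-bt} there is $k$, independent of the tempered representation $\pi$, and an operator $F$ of rank at most $k$ with $\|T-F\|\leq\epsilon$. Using the Hilbert--Schmidt norm, $\sum_j\|FP_j\|^2\leq\|F\|_2^2\leq4k$. So $\|TP_j\|\leq2\epsilon$ for all but at most $m=4k/\epsilon^2$ indices $j$.

A product of $n$ factors $S_1$ or $S_2$ is a weighted shift with respect to the $P_j$. Each of its weights is a product of $n$ blocks $P_{j+d}TP_j$ with distinct $j$. Hence $\|T^n\|\leq2^n(2\epsilon)^{n-m}$ for $n\geq m$. This holds for almost every $\pi$, so it holds for $\Lambda(f)^n$. The spectral radius of $\Lambda(f)$ is therefore at most $4\epsilon$, and so it is zero.

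On the other hand, let $W$ be a compact neighborhood of the identity containing $\supp f$, and choose a finite set $\Phi$ with $W^2\subseteq\Phi W$. The function $f^{*n}*1_W$ has the same integral as $1_W$ and is supported in $W^{n+1}\subseteq\Phi^nW$. The Cauchy--Schwarz inequality gives $\|\Lambda(f)^n1_W\|_2\geq(\#\Phi)^{-n/2}\|1_W\|_2$. So the spectral radius is positive.
\end{proof}

\begin{lemma}\label{lem-trivial}
Suppose that $C^*(G)$ has bounded trace, $x_n\to z$ and $G(x_n)\to H$. Then $\Ind_H^{G(z)}1$ contains the trivial representation, and it is irreducible only if $H=G(z)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm-main} and Lemma~\ref{lem-bt}, each $C^*(G(x))$ has bounded trace. So each $G(x)$ is unimodular by Lemma~\ref{lem-unimodular}. Every element of $H$ is a limit of elements of the $G(x_n)$, and the modular function is continuous on $\Sigma$, so $H$ is unimodular too. Thus $G(z)/H$ carries an invariant measure, which is finite by Lemma~\ref{lem-cocompact}. The constants span a trivial subrepresentation of $L^2(G(z)/H)$, and they exhaust it only if $G(z)/H$ is a point.
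\end{proof}

\begin{thm}\label{thm-Fell}
Let $G$ be a second countable, locally compact, Hausdorff groupoid with a Haar system. Then $C^*(G)$ is a Fell algebra if and only if
\begin{enumerate}
\item every unit has a wandering neighborhood, and
\item whenever $x_n\to z$, $G(x_n)\to H$ and $\sigma_n\in G(x_n)^\wedge$, every $\tau\in G(z)^\wedge$ has multiplicity at most one in $\Ind_H^{G(z)}\sigma_\omega$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $C^*(G)$ is a Fell algebra. It has bounded trace, so Corollary~\ref{cor-mult} applies. Take $\tau=1$ and $\sigma_n=1$ there. By Lemma~\ref{lem-trivial}, each lift ending at $z$ contributes at least $1$. So no sequence has two inequivalent lifts ending at $z$, and Lemma~\ref{lem-branches} gives (1). The lift $\delta_n=x_n$ gives (2).

Conversely, assume (1) and (2). A union of $k$ wandering sets is $k$-wandering, so $G$ is integrable modulo isotropy. By Lemma~\ref{lem-branches} each sum in Corollary~\ref{cor-mult} has at most one term. That term is at most $1$, by (2) applied to $r(\delta_n)$ and $\sigma_n^{\delta_n}$. By (I2), $M_U\equiv1$.
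\end{proof}

\begin{cor}
Suppose that the isotropy groups of $G$ are abelian. Then $C^*(G)$ is a Fell algebra if and only if every unit has a wandering neighborhood. If $C^*(G)$ has bounded trace and $k(z)$ is the least $k\geq1$ such that $z$ has a $k$-wandering neighborhood, then
\[
M_U(\Ind\chi)\leq M_U(\Ind1_{G(z)})=k(z)\quad\text{for all }\chi\in G(z)^\wedge.
\]
\end{cor}

\begin{proof}
A representation of an abelian group induced from a character of a closed subgroup contains each character at most once. So condition (2) of Theorem~\ref{thm-Fell} holds, and each term in Corollary~\ref{cor-mult} is at most $1$. By Lemma~\ref{lem-branches}, the largest possible number of terms is $k(z)$. When $\chi=1$ and $\sigma_n=1$, each term equals $1$ by Lemma~\ref{lem-trivial}.
\end{proof}

\begin{thm}\label{thm-ct}
Let $G$ be a second countable, locally compact, Hausdorff groupoid with a Haar system. Then $C^*(G)$ has continuous trace if and only if
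\begin{enumerate}
\item every compact subset of $\go$ is wandering,
\item the map $x\mapsto G(x)$ is continuous, and
\item $C^*(\Iso(G))$ has continuous trace.
\end{enumerate}
\end{thm}

\begin{proof}
We first reformulate (3), assuming (2). For $\sigma_n\in G(x_n)^\wedge$, the limit of the corresponding representations of $C^*(\Iso(G))$ is zero if $\{x_n\}$ does not converge. If $x_n\to z$, then it is $f\mapsto\sigma_\omega[f]$, where $\sigma_\omega$ is a representation of $G(z)$. By Lemma~\ref{lem-ultra}(2), condition (3) says that every such $\sigma_\omega$ is irreducible or zero.

Suppose that $C^*(G)$ has continuous trace. Then Theorem~\ref{thm-limit} applies, and every $\pi_\omega$ is irreducible or zero. When $\sigma_n=1$, every branch contributes a nonzero summand. So no sequence has two branches, and Lemma~\ref{lem-branches} gives (1). If $x_n\to z$ and $G(x_n)\to H$, then
\[
\pi_\omega\simeq\Ind_{G(z)}^G\Ind_H^{G(z)}\sigma_\omega.
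\]
For $\sigma_n=1$ this shows that $\Ind_H^{G(z)}1$ is irreducible, so $H=G(z)$ by Lemma~\ref{lem-trivial}. Since $p$ is proper and this applies to every subsequence, (2) follows. For general irreducible $\sigma_n$ we now have $\pi_\omega\simeq\Ind\sigma_\omega$. So $\sigma_\omega$ is irreducible or zero, which is (3).

Conversely, assume (1)--(3). By (1), $G$ is integrable modulo isotropy and every sequence has at most one branch. Let $\{\pi_n\}$ be a sequence of irreducible representations. By (I2) we may take $\pi_n=\Ind\sigma_n$ with $\sigma_n\in G(x_n)^\wedge$. By Theorem~\ref{thm-limit}, $\pi_\omega$ is either zero or equivalent to $\Ind_{H_\delta}^G\sigma_\delta$ for a lift $\delta$ ending at some $z$. Here $H_\delta=G(z)$ by (2), and $\sigma_\delta$ is irreducible or zero by (3). So $\pi_\omega$ is irreducible or zero by (I1), and Lemma~\ref{lem-ultra}(2) completes the proof.
\end{proof}

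For abelian isotropy $C^*(\Iso(G))$ is commutative, and Theorem~\ref{thm-ct} reduces to the theorem of \cite{MRW96}. For transformation groups it removes the hypothesis of continuous stabilizers from the general criterion of \cite{W81}, in the second countable case.

\end{document}
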